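\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{Res}{Theorem}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemme}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\title{Topology and Symmetry of Isoperimetric Regions in Homogeneous Manifolds Beyond Small Volumes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a complete Riemannian manifold. We write $|E|$ for the volume of $E\subseteq X$ and $P(E)$ for its perimeter, which is the area of $\partial E$ when $E$ is smooth. An \textbf{isoperimetric region} is a set of least perimeter among the sets of the same finite positive volume.

When $X$ is homogeneous, isoperimetric regions exist for all volumes, and the small ones are completely understood. The following statement is the homogeneous case of Nardulli's theory of pseudo-bubbles. It builds on \cite{MJ}, and part (c) goes back to unpublished work of Kleiner used in \cite{Tom}.

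\begin{Thm}[\cite{Nar1,Nar2}]\label{small}
In a homogeneous Riemannian manifold, an isoperimetric region of sufficiently small volume is
\begin{enumerate}[(a):]
\item determined by its volume up to isometry,
\item diffeomorphic to a ball,
\item invariant under all the isometries that fix its center of mass.
\end{enumerate}
\end{Thm}

The basic question is whether the restriction on the volume is needed. It is needed when $X$ has topology, as one sees in $\mathbb{S}^1\times\R^2$. When $X$ is diffeomorphic to $\R^n$, the solved cases point the other way. These include products of hyperbolic planes and Euclidean spaces \cite{HH} and, very recently, the rank one symmetric spaces of noncompact type \cite{Kal} and the Heisenberg group $\mathrm{Nil}_3$ \cite{EM}. Meeks, Mira, P\'erez and Ros conjectured in \cite{MMPR} that (a) and (b) hold for all volumes in every homogeneous manifold diffeomorphic to $\R^3$.

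In this paper we show that neither (b) nor (c) extends to all volumes in homogeneous manifolds diffeomorphic to $\R^n$. We know of no earlier example of either phenomenon.

\subsection{Main Results}

Recall that a simply connected nilpotent or solvable Lie group is diffeomorphic to a Euclidean space. We denote by $\mathbb{T}^q$ the $q$-dimensional torus.

\begin{Res}\label{top}
For every $q\geq1$ there is $n_0$ with the following property. In every dimension $n\geq n_0$ there are a simply connected nilpotent Lie group, a left invariant metric on it and an open interval of volumes such that each isoperimetric region $D$ with volume in this interval admits continuous maps
$$\mathbb{T}^q\longrightarrow D\subseteq\overline D\longrightarrow\mathbb{T}^q$$
whose composition is homotopic to the identity. In particular $\pi_1(D)$ surjects onto $\Z^q$, and the $j$-th Betti number of $D$ is at least $\binom qj$.
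\end{Res}

Thus the $n$-dimensional form of the conjecture of \cite{MMPR} that isoperimetric regions are balls is false, and their topology can be arbitrarily large.

\begin{Res}\label{sym}
There are a simply connected solvable Lie group $X$, a left invariant metric on it and an open interval of volumes for which no isoperimetric region is invariant under the isotropy group of any point of $X$.
\end{Res}

To prove theorem \ref{top} one has to locate isoperimetric regions at scales far beyond the injectivity radius. We do this with the next theorem, in which large dimension takes over the role of small volume. Here $\omega_m$ is the volume of the unit ball of $\R^m$.

\begin{Res}\label{stab}
Let $Y$ be a complete connected Riemannian manifold of dimension $k\geq2$ with $Y/Isom(Y)$ compact, and let $0<\varepsilon<r_-\leq r_+$. There is $m_0$ such that, for all $m\geq m_0$ and $r\in[r_-,r_+]$, every isoperimetric region $D\subseteq Y\times\R^m$ of volume $\omega_mr^m$ satisfies
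$$B(p,r-\varepsilon)\subseteq D\subseteq B(p,r+\varepsilon)$$
for some $p\in Y\times\R^m$.
\end{Res}

\paragraph{Remark:} For compact $Y$, the opposite regime, with $m$ fixed and the volume tending to infinity, is treated in \cite{Gon,RV}. There the solutions are products of $Y$ with a ball. When $Y$ is a circle, nearly spherical profiles in large dimension appear in the formal expansions of \cite{ELMST}.

\paragraph{Remark:} The dimensions of our examples are large and we do not estimate them. They say nothing about dimension three or about nonpositive curvature. The symmetry that is broken in theorem \ref{sym} is an involution. We do not know whether the identity component of the isotropy group can be broken.

\subsection{Plan of the article}
\begin{enumerate}
\item Section \ref{s2} proves theorem \ref{stab}. Stability concentrates almost all the boundary area over one point of $Y$. The rest of the region has very little volume but carries the topology, and we control it with barriers.
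\item Section \ref{s3} constructs nilpotent groups in which a loop of length $5$ cannot be contracted inside a ball of prescribed radius, and deduces theorem \ref{top}.
\item Section \ref{s4} constructs a group $M$ whose optimal ratio of perimeter to volume stays close to $2$ over a very long range of volumes, and proves theorem \ref{sym} for $X=M\times M$.
\end{enumerate}

\section{Products with a Euclidean space of large dimension}\label{s2}

\subsection{Introduction}

We first recall the standard theory, for which see \cite{Rit}. More specifically, see \cite{Mor} for regularity, \cite{MR} for the cutoff functions around the singular set, and \cite[Theorem B.1]{AFPo} for boundedness. We always represent an isoperimetric region by the open set of points having a neighborhood contained in it up to a null set. Its boundary is then the support of its perimeter measure.

\begin{Thm}\label{std}
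Let $X$ be a complete $n$-manifold with $X/Isom(X)$ compact. Isoperimetric regions exist for all volumes $0<v<|X|$. Each of them, say $D$, is bounded and has the following properties.
\begin{enumerate}[(i):]
\item $\partial D$ is smooth outside a closed set of Hausdorff dimension at most $n-8$. It is smooth at every point where a smooth domain touches it from inside.
\item The smooth part has constant mean curvature $H$, the sum of the principal curvatures for the outer normal $\nu$. For all $C^1$ vector fields $Z$,
\begin{equation}\label{fv}
\int_{\partial D}div_{\partial D}Z=H\int_{\partial D}\langle Z,\nu\rangle .
\end{equation}
\item For all Lipschitz functions $f$ with $\int_{\partial D}f=0$,
$$\int_{\partial D}\big(|II|^2+Ric(\nu,\nu)\big)f^2\leq\int_{\partial D}|\nabla f|^2 .$$
\end{enumerate}
\end{Thm}

The following weak maximum principle is valid also at singular points.

\begin{Lemme}\label{mp}
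Let $\Phi$ be smooth near $x\in\partial D$, and suppose that $\Phi|_{\partial D}$ has a local maximum at $x$. Then the trace of $\nabla^2\Phi(x)$ on some hyperplane is at most $|H|\,|\nabla\Phi(x)|$.
\end{Lemme}

\begin{proof}
After subtracting $dist(\cdot,x)^4$ the maximum is strict. If the conclusion fails, the opposite strict inequality holds for all hyperplanes at all points near $x$. For small $\delta>0$ the field $Z=(\Phi-\Phi(x)+\delta)_+^2\nabla\Phi$, cut off away from $x$, then violates (\ref{fv}).
\end{proof}

We also use the usual slicing formulas \cite{AFP}. Let $E\subseteq X_1\times X_2$ have finite volume and perimeter, and let $P_i(E)$ be the integral over the reduced boundary $\partial^*E$ of the length of the $X_i$-component of the normal. Put $E_x=\{y:(x,y)\in E\}$ and $b(x)=|E_x|$. Then
\begin{equation}\label{slice}
P(E)^2\geq P_1(E)^2+P_2(E)^2,\quad P_2(E)=\int_{X_1}P(E_x)\,dx,\quad |Db|(X_1)\leq P_1(E).
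\end{equation}

In the rest of this section $D\subseteq X=Y\times\R^m$ is as in theorem \ref{stab}, $v=\omega_mr^m$ and $n=k+m$. Points of $X$ are written $(y,z)$, and $m$ is large. The positive constants $c,C$ depend only on $Y$, on $r_\pm$ and on a parameter $\eta$ introduced below. The symbol $o(1)$ refers to $m\to\infty$ and is uniform in $r$ and $D$.

\subsection{Slices and mean curvature}

The first lemma is the classical reflection argument, as in \cite{HH,Hut}.

\begin{Lemme}\label{round}
After a translation of $\R^m$, the region $D$ agrees up to a null set with a set of the form $\{|z|<R(y)\}$.
\end{Lemme}

\begin{proof}
Suppose that $Y\times\Pi$ bisects the volume of $D$, where $\Pi\subseteq\R^m$ is a hyperplane. Let $D^\pm$ be the doubles of the two halves. Since $P(D^+)+P(D^-)=2P(D)-2P(D;Y\times\Pi)$, both doubles are isoperimetric, and the two halves have the same trace on $Y\times\Pi$.

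We prove the lemma for regions symmetric in the first $j$ coordinate hyperplanes, by downward induction on $j$. If $j=m$, every hyperplane through $0$ bisects $D$. Suppose that at a smooth boundary point $(y,z)$ with $z\neq0$ the component $\nu_z$ of the normal is not parallel to $z$. As $m\geq3$, there is a unit vector $e\perp z$ with $0<|\langle e,\nu\rangle|<1$. Doubling across $Y\times e^\perp$ creates an edge of dimension $n-2$, contrary to theorem \ref{std}(i). So the rotation fields of $\R^m$ are tangent to $\partial D$ almost everywhere, and $D$ is $SO(m)$-invariant. Schwarz symmetrization strictly decreases the perimeter unless almost every slice is a ball (see \cite{MHH,Rit}). This settles the case $j=m$.

If $j<m$, translate so that $\Pi=\{z_{j+1}=0\}$ bisects $D$. By induction $D^\pm=\{|z-z^\pm|<R^\pm(y)\}$, and $z^\pm\in\Pi$ by symmetry. Equality of the traces gives $z^+=z^-$ and $R^+=R^-$ almost everywhere.
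\end{proof}

From now on $D$ is in the position given by lemma \ref{round}.

\begin{Lemme}\label{mean}
Let $h=P(D)/v$. Then
$$\Big(1-\frac1m\Big)h\leq H\leq h,\qquad \frac mr\big(1-o(1)\big)\leq h\leq\frac mr+C .$$
\end{Lemme}

\begin{proof}
With $Z=z$, formula (\ref{fv}) reads $\int_{\partial D}(m-|\nu_z|^2)=Hmv$. This gives the first assertion. Fix a bounded smooth domain $U\subseteq Y$. Comparison with the product of $U$ and a ball gives
$$h\leq\frac mr|U|^{1/m}+\frac{P(U)}{|U|}\leq\frac mr+C.$$

Put $b(y)=|D_y|/v$, so that $\int b=1$ and $|Db|(Y)\leq h$. For $\tau\geq\tau_0=m^{2k}$ the set $\{b>\tau\}$ has volume at most $m^{-2k}$. The inequality $P(E)\geq c|E|^{1-1/k}$ for sets of small volume in $Y$ \cite[Appendix C]{BM} gives $P(\{b>\tau\})\geq cm^2|\{b>\tau\}|$. By the coarea formula, $\int(b-\tau_0)_+\leq C/m$. The Euclidean isoperimetric inequality in the slices now yields
$$h\geq\frac mr\int b^{1-1/m}\geq\frac mr\,\tau_0^{-1/m}\int\min(b,\tau_0)=\frac mr\big(1-o(1)\big).\qedhere$$
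\end{proof}

\subsection{Selecting a center}

Put $s=(m-2)/H$. By lemma \ref{mean},
\begin{equation}\label{s}
r-\frac Cm\leq s\leq r+o(1).
\end{equation}
Let $T=\{(y,z)\in\partial D:|z|\geq s\}$. This set is not empty, because $mv=\int_{\partial D}\langle z,\nu\rangle$ gives $\max_{\partial D}|z|\geq m/h\geq(m-1)/H$.

Let $\mu$ be the area measure of $\partial D$ normalized to have mass $1$. Let $\pi:X\to Y\times\R$ be the $1$-Lipschitz map $\pi(y,z)=(y,|z|)$.

\begin{Lemme}\label{dens}
For $x=(y,z)\in T$, the set $E_x=\partial D\cap\pi^{-1}B(\pi(x),1/m)$ satisfies $\mu(E_x)\geq cm^{-k}$. Moreover $|z|\leq r+o(1)$.
\end{Lemme}

\begin{proof}
Let $t$ be the last coordinate of $Y\times\R$, and $\Sigma=\pi(\partial D)\cap\{t>0\}$. The image under $\pi$ of the area of $\partial D$ is $m\omega_mt^{m-1}\mathcal{H}^k|_\Sigma$. Let $Z$ be a field with compact support in $\{t>0\}$. Applying (\ref{fv}) to the lift of $t^{1-m}Z$, we find
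$$\int_\Sigma div_\Sigma Z=\int_\Sigma\Big(H-\frac{m-1}t\,\nu_t\Big)\langle Z,\nu\rangle .$$
So $\Sigma$ is a $k$-dimensional varifold of multiplicity one whose mean curvature is bounded by $Cm$ on $\{t\geq r_-/2\}$. The monotonicity formula \cite[\S17]{Sim}, in the fixed manifold $Y\times\R$, gives $\mathcal{H}^k(\Sigma\cap B(\pi(x),1/m))\geq cm^{-k}$. Since $P(D)\leq Cm\omega_mr^{m-1}$, we get
$$1\geq\mu(E_x)\geq cm^{-k}\Big(\frac{|z|-1/m}{r}\Big)^{m-1}.$$
This bounds $|z|$ from above, and together with (\ref{s}) it bounds $\mu(E_x)$ from below.
\end{proof}

\begin{Lemme}\label{hk}
Let $\rho=\log(m/2)/(2H)$. There is a set $F\subseteq\partial D$ with $\mu(F)\geq1/2$, each point of which lies on the boundary of a ball of radius $2\rho$ contained in $D$.
\end{Lemme}

\begin{proof}
We follow \cite{HK}. For a smooth point $x\in\partial D$, let $\ell(x)$ be the last time at which the inner normal geodesic from $x$ realizes the distance to $\partial D$. By theorem \ref{std}(i) these segments cover $D$. Along them the mean curvature $H(t)$ of the parallel hypersurfaces satisfies $H'(t)\geq H(t)^2/(n-1)-C$. Since $H(0)\geq cm$, it is increasing, so the Jacobian of the normal exponential map is at most $e^{-Ht}$. Therefore
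$$v\leq\frac{P(D)}H\int(1-e^{-H\ell})\,d\mu,\qquad\text{that is,}\qquad\int e^{-H\ell}d\mu\leq1-\frac Hh\leq\frac1m .$$
By Markov's inequality, $F=\{\ell\geq2\rho\}$ has measure at least $1/2$.
\end{proof}

Note that $\rho\to0$ while $m\rho\to\infty$.

\begin{Prop}\label{center}
There is $y_1\in Y$ such that, with $d(y)=d_Y(y,y_1)$,
\begin{enumerate}[(i):]
\item $d=o(1)$ on $T$, and $|z|\leq r+o(1)$ on $\overline D$,
\item $D$ contains a cylinder $\{d<\rho,\ |z|\leq r-o(1)\}$.
\end{enumerate}
\end{Prop}

\begin{proof}
We have $|II|^2+Ric(\nu,\nu)\geq H^2/(n-1)-C\geq cm$. So theorem \ref{std}(iii) is a Poincar\'e inequality for $\mu$ with constant $C/m$. By the theorem of Gromov and Milman \cite{GM}, a $1$-Lipschitz function on $X$ differs from its $\mu$-median by $t$ or more on a set of measure at most $Ce^{-c\sqrt m\,t}$. Applied to the distance from a set, this gives
$$dist(A,B)\leq\frac C{\sqrt m}\log\frac2{\mu(A)\mu(B)}$$
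for all Borel sets $A,B\subseteq\partial D$ of positive measure.

Fix $x_0\in T$. By lemmas \ref{dens} and \ref{hk}, the set $E_{x_0}$ is at distance $O(\log m/\sqrt m)$ from $F$ and from every $E_x$ with $x\in T$. Hence $\pi(T)$ has diameter $o(1)$, and there is $x\in F$ with $\pi(x)$ at distance $o(1)$ from $\pi(x_0)$. Let $(y_1,z_1)$ be the center of the inscribed ball of radius $2\rho$ at $x$. Then $d=o(1)$ on $T$ and $|z_1|\geq r-o(1)$. The maximum of $|z|$ on $\overline D$ is attained on $T$, so lemma \ref{dens} completes the proof of (i).

If $d(y)<\rho$, the slice $D_y$ contains $B(z_1,\rho)$. By lemma \ref{round} and our choice of representative, $D$ contains the open set $\{d<\rho,\ |z|<|z_1|+\rho\}$. This gives (ii).
\end{proof}

\subsection{End of the proof of theorem \ref{stab}}

Fix a small $\eta\in\,]0,1[$.

\begin{Lemme}\label{inner}
For $m$ large, $D$ contains $\{|z|^2+(1+\eta)(d+\eta)^2\leq r^2\}$.
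\end{Lemme}

\begin{proof}
Consider the compact sets $K_a=\{|z|^2+(1+\eta)(d+a)^2\leq r^2\}$, which are empty for $a$ large. If the lemma fails, there is a largest $a\geq\eta$ for which $K_a$ contains a point $x=(y,z)\notin D$. All the points satisfying the strict inequality then lie in $D$, and equality holds at $x$. Since $|z|^2\leq r^2-\eta^2$, proposition \ref{center}(ii) gives $d(y)\geq\rho$.

Let $y'$ be the point at distance $\rho$ from $y$ on a minimizing geodesic from $y_1$ to $y$, and put $\tilde d=d(y)-\rho+d_Y(\cdot,y')$. Then $\tilde d\geq d$ with equality at $y$. Near $y$ the function $\tilde d$ is smooth, $|\nabla\tilde d|=1$ and $|\nabla^2\tilde d|\leq C/\rho$. Put
$$\Phi=\tfrac12\big(|z|^2+(1+\eta)(\tilde d+a)^2\big).$$
At $x$ we have $|\nabla\Phi|^2=r^2+\eta(1+\eta)(d+a)^2\geq r^2+\eta^3$. Near $x$ the set $\{\Phi<r^2/2\}$ is thus a smooth domain touching $\partial D$ from inside. Comparing mean curvatures, we get
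$$H\leq\frac{m+C/\rho}{\sqrt{r^2+\eta^3}}=\frac{m(1+o(1))}{\sqrt{r^2+\eta^3}},$$
which contradicts lemma \ref{mean}.
\end{proof}

\begin{Lemme}\label{outer}
Let $\gamma=(1+\eta)^{-3}$. Then $|z|^2+\gamma(d-3\eta)_+^2\leq r^2+o(1)$ on $\overline D$.
\end{Lemme}

\begin{proof}
Since $Y/Isom(Y)$ is compact, Riemannian convolution \cite{GW} at a scale depending only on $Y$ and $\eta$ gives a smooth function $f$ on $Y$ with
$$|f-d|\leq\eta,\qquad|\nabla f|\leq1+\eta,\qquad|\nabla^2f|\leq C.$$
Where $f\leq2\eta$ the claim follows from proposition \ref{center}(i). On the compact set $K=\overline D\cap\{f\geq2\eta\}$ we have $|z|<s$, since otherwise we could increase $|z|$ and reach a point of $T$ with $d\geq\eta$. We may assume that $K$ is not empty. Let
$$a=\max_K\Big(f-\sqrt{(s^2-|z|^2)/\gamma}\Big).$$
By (\ref{s}) it is enough to show that $a\leq2\eta$.

Suppose that $a>2\eta$, and let the maximum be attained at $x$. Then $t=f(x)-a$ is positive. Near $x$ the function $\Phi=\frac12(|z|^2+\gamma(f-a)^2)$ is at most $s^2/2$ on $\overline D$, with equality at $x$. As $\Phi$ has no local maximum in $X$, we have $x\in\partial D$. At this point
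$$|\nabla\Phi|^2\leq|z|^2+\frac{\gamma t^2}{1+\eta}=s^2-\frac{\gamma\eta}{1+\eta}\,t^2 .$$
Since $Hs=m-2$, it follows that $H|\nabla\Phi|\leq m-2-cmt^2$. The trace of $\nabla^2\Phi(x)$ on any hyperplane is at least $m-1-Ct$. Lemma \ref{mp} now gives
$$0\geq1-Ct+cmt^2\geq1-\frac{C^2}{4cm},$$
which is false for $m$ large.
\end{proof}

Let $p=(y_1,0)$. The distance from $p$ to $(y,z)$ is $\sqrt{d^2+|z|^2}$. By the last two lemmas, $D$ contains the ball about $p$ of radius $r/\sqrt{1+\eta}-\eta$, and lies in the ball of radius $r/\sqrt\gamma+3\eta+o(1)$. Choosing first $\eta$ small and then $m$ large proves theorem \ref{stab}. \qed

\section{Isoperimetric regions with nontrivial topology}\label{s3}

\subsection{Introduction}

In this section we prove the following statement and deduce theorem \ref{top}.

\begin{Prop}\label{loop}
For every $R>5$ there are a simply connected nilpotent Lie group $G$ with a left invariant metric, a loop $c_0$ of length $5$ based at the identity $e$, and a continuous map $\theta:B(e,R)\to\mathbb{S}^1$ such that $\theta\circ c_0$ has degree one.
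\end{Prop}

The closest earlier result is Wheeler's example of a closed geodesic in a simply connected nilpotent group \cite{Whe}. Our construction rests on an integrality property: a closed plane curve whose projection to $\R^2/\Z^2$ is the zero current encloses an integer area. The same property lies behind the simplest cases of Almgren's computation of the homotopy groups of cycle spaces \cite{Alm}. We make an approximate version of it hold in a finite dimensional group.

\subsection{A sequence of nilpotent groups}

For $j\geq1$, let $W_j$ be the dual of the space of $1$-forms on $\R^2$ with polynomial coefficients of degree at most $j$. A Lipschitz plane curve $\gamma$ defines an element $[\gamma]\in W_j$ by integration. The translation $T_x$ by $x\in\R^2$ acts on $W_j$ by $(\tau_xw)(\alpha)=w(T_x^*\alpha)$. This action is unipotent. Hence $G_j=\R^2\ltimes W_j$, with the product
$$(x,w)(x',w')=(x+x',\,w+\tau_xw'),$$
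is a simply connected nilpotent Lie group.

Define $\iota:\R^2\to W_j$ by $\iota(u)(\alpha)=\alpha_0(u)$. The $1$-forms $dx$ and $\beta=\tau_{-x}\,dw-\iota(dx)$, with values in $\R^2$ and $W_j$, make up a left invariant coframe. Since $(\tau_x\iota(u))(\alpha)=\alpha_x(u)$, every piecewise smooth curve $c=(\gamma,w):[0,1]\to G_j$ satisfies
\begin{equation}\label{end}
w(1)-w(0)=[\gamma]+\int_0^1\tau_{\gamma(t)}\,\beta(\dot c(t))\,dt .
\end{equation}

Let $S=[0,1[^2$ and $Q=[\partial S]$. Then $Q\neq0$, because $Q(x_1dx_2)=1$. Choose a splitting $W_j=\R Q\oplus W_j'$, and write $\beta=\vartheta\,Q+\beta'$ accordingly. Choose a Euclidean norm on $W_j'$ so large that
\begin{equation}\label{norm}
|(\tau_xw')(\alpha)|\leq\|w'\|/j
\end{equation}
for all $w'\in W_j'$, all $|x|\leq j$ and all monomial forms $\alpha=x_1^{i_1}x_2^{i_2}dx_l$ with $i_1+i_2\leq j$. We give $G_j$ the left invariant metric
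$$|dx|^2+\vartheta^2+\|\beta'\|^2 .$$

The loop $c_0$ is made of two arcs. The first is $t\mapsto(0,tQ)$, $0\leq t\leq1$. The second starts at $(0,Q)$, has $\beta=0$, and projects to $\partial S$ traversed clockwise. By (\ref{end}) it ends at $e$. Thus $c_0$ has length $5$ and $\int_{c_0}\vartheta=1$.

\begin{Lemme}\label{integer}
For every $L>0$ there is $j$ such that every closed piecewise smooth curve $c$ in $G_j$ of length at most $L$ satisfies $dist(\int_c\vartheta,\Z)<1/10$.
\end{Lemme}

\begin{proof}
Otherwise there is a counterexample $c_j=(\gamma_j,w_j)$ in each $G_j$. We may take it based at $e$ and parametrized on $[0,1]$ with constant speed. Let $\mu_j$ be the image under $\gamma_j$ of the signed measure $\vartheta(\dot c_j)\,dt$. It has total variation at most $L$, and its support lies in the closed disc of radius $L$. Along a subsequence, $\gamma_j$ converges uniformly to a closed Lipschitz curve $\gamma$, $\dot\gamma_j$ converges weakly to $\dot\gamma$, and $\mu_j$ converges weakly to a signed measure $\mu$ with
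$$dist(\mu(\R^2),\Z)\geq1/10 .$$

Fix a monomial form $\alpha$ and evaluate (\ref{end}) on it. By (\ref{norm}), the contribution of $\beta'$ is at most $L/j$ for $j$ large. In the limit,
$$\int_\gamma\alpha+\int\Big(\int_{\partial S+x}\alpha\Big)d\mu(x)=0 .$$
By uniform approximation on compact sets this holds for all smooth $1$-forms. Let $n_\gamma$ be the winding number of $\gamma$, an integrable, integer valued function with compact support. Stokes' formula gives $\int(n_\gamma+\mu*1_S)\,d\alpha=0$. Every smooth $2$-form on $\R^2$ is exact, so $\mu*1_S=-n_\gamma$ almost everywhere. The integer translates of $S$ tile the plane. Hence, for almost every $u\in\R^2$,
$$\mu(\R^2)=\sum_{p\in\Z^2}(\mu*1_S)(u+p)=-\sum_{p\in\Z^2}n_\gamma(u+p)\in\Z,$$
a contradiction.
\end{proof}

\begin{proof}[Proof of proposition \ref{loop}]
Let $G=G_j$ be given by lemma \ref{integer} with $L=2R$. For $g\in B(e,R)$ let $\Theta(g)\subseteq\mathbb{S}^1$ be the set of the numbers $\exp(2\pi i\int_c\vartheta)$, where $c$ joins $e$ to $g$ and has length less than $R$. Any two elements of $\Theta(g)$ make an angle less than $\pi/5$.

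Near each point there is a continuous selection of $\Theta$, obtained from a fixed path followed by short geodesics. Combine these selections in $\mathbb{C}$ with a partition of unity. The resulting function does not vanish, and its normalization $\theta(g)$ makes an angle less than $\pi/5$ with every element of $\Theta(g)$. Since $c_0$ has length less than $R$, the loop $\theta\circ c_0$ stays within $\pi/5$ of the loop $t\mapsto\exp(2\pi i\int_{c_0|[0,t]}\vartheta)$, which has degree one.
\end{proof}

\subsection{End of the proof of theorem \ref{top}}

Take $G$, $c_0$ and $\theta$ from proposition \ref{loop} with $R=3\sqrt q+3$. Apply theorem \ref{stab} to the Riemannian product $Y=G^q$, with $\varepsilon=1/2$ and $[r_-,r_+]=[3\sqrt q+1,\,3\sqrt q+2]$. For every $m\geq m_0$, the product $X=G^q\times\R^m$ is a simply connected nilpotent group with a left invariant metric.

Let $D\subseteq X$ be an isoperimetric region with volume between $\omega_mr_-^m$ and $\omega_mr_+^m$. After a left translation,
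$$B_X(e,3\sqrt q)\subseteq D\subseteq\overline D\subseteq B_X(e,R)\subseteq B_G(e,R)^q\times\R^m .$$
Every point of $c_0$ is within $5/2$ of the identity, so the map
$$(t_1,\dots,t_q)\mapsto(c_0(t_1),\dots,c_0(t_q),0)$$
sends $\mathbb{T}^q$ into $D$. The map $(g_1,\dots,g_q,z)\mapsto(\theta(g_1),\dots,\theta(g_q))$ is defined on $\overline D$. Their composition is a product of circle maps of degree one, and so is homotopic to the identity. \qed

\section{Symmetry breaking}\label{s4}

\subsection{A solvable group with an almost linear profile}

Let $N=2d+1$ be a large odd integer. In this section $c,C$ are positive constants independent of $N$, and $o(1)$ refers to $N\to\infty$.

Let $W$ be the $N$-dimensional space of real trigonometric polynomials of degree at most $d$ on $\R/\Z$, with the $L^2$ scalar product. We use this product to identify $W$ with its dual. Define $k_t\in W$ by $\langle\xi,k_t\rangle=\xi(t)$. For each $t$, the vectors $k_{t+j/N}/\sqrt N$, $0\leq j<N$, form an orthonormal basis.

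The group $\R$ acts orthogonally on $W$ by $\xi\mapsto\xi(\cdot-t)$. Let $M=\R\ltimes W$, a simply connected solvable group. We give $M$ the left invariant metric in which a covector $(a,\xi)$ at the point $(t,w)$ has squared length
$$a^2+q_t(\xi),\qquad q_t(\xi)=\xi(t)^2+\delta^2\|\xi\|^2 .$$
The number $\delta\in\,]0,1[$ is chosen in lemma \ref{upper}.

The Riemannian measure is a constant multiple of $dt\,dw$. We divide volumes and perimeters by this constant, both in $M$ and in each factor of $X=M\times M$. This does not change the isoperimetric regions. The perimeter of $E\subseteq M$ is then the Euclidean integral over $\partial^*E$ of $\sqrt{a^2+q_t(\xi)}$, where $(a,\xi)$ is the Euclidean unit normal.

\begin{Lemme}\label{lower}
If $E\subseteq M$ and $|E|\leq1$, then $P(E)\geq2|E|/(1+N^{-1/2})$.
\end{Lemme}

\begin{proof}
We may assume that $P(E)\leq2$. For almost every $w$, the set $\{t:(t,w)\in E\}$ is, up to a null set, a union of $\kappa(w)$ bounded intervals, where $2\int\kappa\leq P(E)$. In particular the slices $E_t\subseteq W$ satisfy $|E_t|\leq\int\kappa\leq1$ for almost every $t$.

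Put $F_t=\bigcap_{j=0}^{N-1}E_{t+j/N}$. If $t$ lies in one of the above intervals, at distance more than $1$ from its right end, then $w\in F_t$, with a null set of exceptions. So
$$|E|\leq\int|F_t|\,dt+\tfrac12P(E).$$
Let $p(t)$ be the total variation of the derivative of $1_{E_t}$ along the vector $k_t$. Then $\int p\leq P(E)$. The essential projection of $E_t$ to $k_t^\perp$ has measure at most $p(t)/(2\sqrt N)$. The Loomis--Whitney inequality \cite{LW} and the inequality of the means give
$$|F_t|\leq|F_t|^{\frac{N-1}N}\leq\frac1N\sum_{j=0}^{N-1}\frac{p(t+j/N)}{2\sqrt N}.$$
Hence $\int|F_t|\,dt\leq P(E)/(2\sqrt N)$.
\end{proof}

By (\ref{slice}) and $2\sqrt2>2.7$, it follows for $N$ large that
\begin{equation}\label{costly}
P(E)\geq2.7\,|E|
\end{equation}
for every $E\subseteq X$ of finite volume whose slices in both factors have volume at most $1$. On the other hand there are very small sets with a better ratio.

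\begin{Lemme}\label{upper}
There are constants $c_0,C_0>0$ such that, with $\delta=e^{-C_0N}$ and $N$ large, some set $E\subseteq X$ has $0<|E|\leq e^{-2c_0N^2}$ and $P(E)\leq2.3\,|E|$.
\end{Lemme}

\begin{proof}
Let $J=[0,20/21]$ and $\Gamma=\{e^{2\pi it}:t\in J\}$. By Runge's theorem there is a polynomial $g$ with $|1-\zeta g(\zeta)|\leq1/2$ on $\Gamma$. Reversing and conjugating the coefficients of $1-\zeta g$, we get a monic polynomial $p$, of some degree $l\geq1$, with $|p|\leq1/2$ on $\Gamma$. Let $A\geq1$ bound $|p|$ on the unit circle, and put $\delta=(2A)^{-N}$.

For $0\leq j<N$, the polynomial $p_j=\zeta^{j-l\lfloor j/l\rfloor}p^{\lfloor j/l\rfloor}$ is monic of degree $j$. With $\zeta=e^{2\pi it}$, the functions $\zeta^{-d}p_j$ therefore arise from the orthonormal basis $\zeta^{j-d}$ of $W\otimes\mathbb{C}$ by a matrix of determinant one. Let $\bar q$ be the mean of $q_t$ over $J$, extended to a Hermitian form. Then $\bar q(\zeta^{-d}p_j)\leq2\cdot4^{-\lfloor j/l\rfloor}$, and Hadamard's inequality gives
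$$\det\bar q\leq\prod_{j<N}2\cdot4^{-\lfloor j/l\rfloor}\leq e^{-cN^2}.$$

Let $\xi_j$ be an orthonormal basis of $W$ that diagonalizes $\bar q$, with eigenvalues $\lambda_j$. Put
$$E_1=J\times\{w:|\langle w,\xi_j\rangle|\leq10N\sqrt{\lambda_j}\ \text{ for all }j\}.$$
Then $|E_1|\leq(20N)^Ne^{-cN^2/2}$. The mean of $\sqrt{q_t(\xi_j)}$ over $J$ is at most $\sqrt{\lambda_j}$, so
$$\frac{P(E_1)}{|E_1|}\leq\frac2{|J|}+\sum_j\frac1{10N}=2.2 .$$
Let $E_2$ be the product of $[0,40]$ with a cube in $W$ of side $40N\sqrt{N+1}$. Since $q_t(\xi)\leq(N+1)\|\xi\|^2$, we have $P(E_2)/|E_2|\leq0.1$, while $|E_2|\leq e^{CN\log N}$. Take $E=E_1\times E_2$.
\end{proof}

From now on $\delta$ is as in lemma \ref{upper}, and $D\subseteq X$ is an isoperimetric region of volume
$$v\in[e^{-2c_0N^2},e^{-c_0N^2}].$$
We put $h=P(D)/v$.

\begin{Lemme}\label{conc}
We have $h\leq2.3$. If $|E|\leq v$, then $P(E)\geq h|E|$. If $|E|\leq2v/3$, then
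$$P(E)\geq\Big(h+\frac{\delta^2}{72N}\Big)|E| .$$
\end{Lemme}

\begin{proof}
Write $X=\R^2\times W^2$. Let $0<|E|\leq v$, and dilate the factor $W^2$ by the number $\lambda\geq1$ with $\lambda^{2N}|E|=v$. Let $u\in[0,1]$ be the length of the component along $W^2$ of the Riemannian unit normal of $E$. Comparing the dilated set with $D$ gives
\begin{equation}\label{dil}
h|E|\leq\int_{\partial^*E}\sqrt{1-(1-\lambda^{-2})u^2}\leq P(E)-\frac{1-\lambda^{-2}}2\int_{\partial^*E}u^2 .
\end{equation}
This proves the second assertion, and the first follows from lemma \ref{upper}.

For the third we may assume that $P(E)\leq3|E|$. Let $\varphi(t)$, $t\in\R^2$, be the volume of the slice of $E$ in $W^2$. The Sobolev inequality in the plane gives
$$\int_{\{\varphi>1\}}\varphi\leq\int\varphi^2\leq P(E)^2\leq9|E|^2\leq|E|/2 .$$
By $q_t\geq\delta^2\|\cdot\|^2$ and the Euclidean isoperimetric inequality in the slices,
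$$\int_{\partial^*E}u\geq\delta\int\varphi^{1-\frac1{2N}}\geq\delta|E|/2 .$$
The Cauchy--Schwarz inequality then gives $\int_{\partial^*E}u^2\geq\delta^2|E|/12$. Finally $1-\lambda^{-2}\geq1-(2/3)^{1/N}\geq1/(3N)$, and we conclude by (\ref{dil}).
\end{proof}

\subsection{Cutting an isoperimetric region}

For $x\in M$ let $b(x)=|D_x|$. For $s\in\R$ put
$$A_s=\{b>e^s\}\subseteq M,\qquad\psi(s)=e^sP(A_s).$$
By (\ref{slice}) and the coarea formula, $\int_\R\psi=|Db|(M)\leq hv$. Let $\Lambda=-\log v$. For $s\geq-\Lambda/4$,
\begin{equation}\label{As}
|A_s|\leq ve^{-s}\leq v^{3/4}.
\end{equation}

For a set $B\subseteq M$ of finite perimeter put $D_B=D\cap(B\times M)$. Let $b^\pm$ be the two traces of $b$ on $\partial^*B$. Then
\begin{equation}\label{cut}
P(D_B)+P(D\setminus D_B)\leq hv+2\int_{\partial^*B}\min(b^+,b^-).
\end{equation}
Indeed, away from $\partial^*B\times M$ the perimeters of the two pieces add up to that of $D$. On $\partial^*B\times M$, let $\chi^\pm$ be the traces of $1_D$. There the pieces contribute $\chi^++\chi^-$, while $D$ contributes $|\chi^+-\chi^-|$. The difference is $2\min(\chi^+,\chi^-)$, and the integral of $\chi^\pm$ over the second factor is $b^\pm$.

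Note that $\min(b^+,b^-)\leq e^s$ on $\partial^*A_s$. The next proposition says that one of the cuts along the sets $A_s$ costs almost nothing.

\begin{Prop}\label{cheap}
There is $s\in[-\Lambda/4,0]$ with $\psi(s)\leq Cv^{1+1/120}$.
\end{Prop}

\begin{proof}
Let $-\Lambda/4\leq s'<s''\leq0$, with $\psi(s')$ and $\psi(s'')$ finite, and let $B=A_{s'}\setminus A_{s''}$. By (\ref{cut}), and lemma \ref{conc} applied to $D\setminus D_B$,
$$P(D_B)\leq2.3\,|D_B|+2\psi(s')+2\psi(s'').$$
The slices of $D_B$ in the second factor have volume at most $e^{s''}\leq1$. Those in the first factor are contained in $B$, so they have volume at most $1$ by (\ref{As}). Thus (\ref{costly}) applies to $D_B$, and we obtain
$$P(D_B)\leq14\big(\psi(s')+\psi(s'')\big).$$

The slice volume function of $D_B$ is $b1_B$. For $e^{s'}<\tau<e^{s''}$ we have $\{b>\tau\}=\{b1_B>\tau\}\cup A_{s''}$. Integrating the perimeters of these sets over $\tau$ and using (\ref{slice}), we get
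$$\int_{s'}^{s''}\psi\leq P(D_B)+\psi(s'')\leq15\big(\psi(s')+\psi(s'')\big).$$
So the absolutely continuous function $\Psi(t)=\int_{-\Lambda/8-t}^{-\Lambda/8+t}\psi$ satisfies $\Psi\leq15\Psi'$ almost everywhere on $]0,\Lambda/8[$. Hence
$$\Psi(1)\leq e^{-(\Lambda/8-1)/15}\,hv\leq Cv^{1+1/120},$$
and a suitable $s$ exists within distance $1$ of $-\Lambda/8$.
\end{proof}

\subsection{End of the proof of theorem \ref{sym}}

The map $\sigma(x,y)=(y,x)$ is an isometry of $X$ that fixes the identity. Suppose that $D$ is invariant under the isotropy group of some point. After a left translation we have $\sigma D=D$.

Take $s$ from proposition \ref{cheap} and put $D_1=D_{A_s}$. Since $D_1\cap\sigma D_1\subseteq A_s\times A_s$, inequality (\ref{As}) gives $2|D_1|\leq v+v^{3/2}$. So $|D_1|\leq2v/3$. By (\ref{cut}) and lemma \ref{conc}, applied to both pieces,
$$\Big(h+\frac{\delta^2}{72N}\Big)|D_1|\leq P(D_1)\leq h|D_1|+2\psi(s).$$
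Here $\delta^2=e^{-2C_0N}$, whereas $\psi(s)\leq Ce^{-c_0N^2/120}v$. It follows that $|D_1|=o(1)v$, and then that $P(D_1)=o(1)v$.

Consider now $D_0=D\setminus(D_1\cup\sigma D_1)$. Its slices in the second factor have volume at most $e^s\leq1$. By symmetry so do its slices in the first factor. Therefore (\ref{costly}) gives
$$2.7\,(1-o(1))\,v\leq P(D_0)\leq P(D)+2P(D_1)\leq(2.3+o(1))\,v .$$
All the estimates are uniform for $v\in[e^{-2c_0N^2},e^{-c_0N^2}]$. For $N$ large we have reached a contradiction at each of these volumes, which proves theorem \ref{sym}. \qed

\end{document}
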